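\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\field}{\mathbb{K}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\TC}{\mathbb{TC}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oT}{\overline{\mathcal{T}}{}}
\newcommand{\oF}{\overline{\mathcal{F}}{}}
\newcommand{\bricks}{\mathcal{B}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fac}{Fac}
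\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\im}{im}
\newcommand{\para}[1]{\medskip\noindent\textit{#1.}}

\title[Associahedra for $\tau$-tilting finite algebras]{Associahedra for $\tau$-tilting finite algebras \\ and minimal relations between $\g$-vectors of string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimal exchange relations between the $\g$-vectors of any $\tau$-tilting finite string algebra, that is, the facets of the type cone of its $\g$-vector fan. This cone need not be simplicial, and its facets are given by the innermost exchangeable pairs of walks around each brick. For gentle algebras, this answers a question and proves a conjecture of A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon.

For an arbitrary $\tau$-tilting finite algebra, we obtain all polytopal realizations of the $\g$-vector fan as sections of an orthant, with one free positive parameter for each brick. We also give a sufficient and a necessary condition for an exchange relation to define a facet. The two conditions agree for string algebras, and we show that neither of them characterizes the facets in general.
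\end{abstract}

\maketitle

\section*{Introduction}

The polytopes with a given normal fan form a cone, called the type cone by P.~McMullen~\cite{McM}. For a simplicial fan, each wall gives a linear dependence between rays and thus an inequality for this cone. Many of these inequalities are redundant. Finding the facets amounts to finding the dependences which are not positive combinations of the others.

For the associahedron, the answer underlies the construction of N.~Arkani-Hamed, Y.~Bai, S.~He and G.~Yan~\cite{ABHY}, which was extended to acyclic seeds of finite type by V.~Bazier-Matte, N.~Chapelier-Laget, G.~Douville, K.~Mousavand, H.~Thomas and E.~Y\i ld\i r\i m~\cite{BM}. A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPPP} then proved, for any seed of finite type, that the type cone of the $\g$-vector fan is simplicial and that its facets are the mesh relations. All realizations are then cut out of an orthant by deformed mesh equations. They obtained the same result for a class of representation-finite brick algebras, which contains the brick and $2$-acyclic gentle algebras. They also observed that it fails for other gentle algebras, asked for the facets in that case, and proposed a conjectural partial answer~\cite[Introduction \& Sect.~2.3.2]{PPPP}. Among the non-simplicial type cones of $\g$-vector fans whose facets are known are those of Coxeter fans~\cite{ACEP} and of permutree fans~\cite{APR}.

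In this paper, we remove the assumption of simpliciality from both parts of the theorem of~\cite{PPPP}.
\begin{itemize}
\item The description of \textbf{all realizations} by free positive parameters extends to every $\tau$-tilting finite algebra. Each wall is labeled by a brick, and the mesh equation of a brick is replaced by a minimum over all walls with this label.
\item The description of \textbf{the facets} extends to every $\tau$-tilting finite string algebra, even when it has bands. The meshes are replaced by the exchange triangles which are closest to being almost split.
\end{itemize}
It is natural to hope that the second statement also holds for all $\tau$-tilting finite algebras. We show that it does not, already with three simple modules. For a general algebra, we only bound the set of facets from both sides, and its exact description remains open.

Our tool on the geometric side is the Newton polytope of a module, studied by P.~Baumann, J.~Kamnitzer and P.~Tingley~\cite{BKT}. It is known from J.~Fei~\cite{Fei} and from T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase and Y.~Mizuno~\cite{AHIKM} that suitable Newton polytopes realize any finite $\g$-vector fan. Our basis of Newton polytopes of bricks is analogous to the basis of shard polytopes of A.~Padrol, V.~Pilaud and J.~Ritter~\cite{PPR}. Our necessary condition comes from the toric Mori theory of M.~Reid~\cite{Reid} and C.~Casagrande~\cite{Cas}, where it is known not to be sufficient for arbitrary fans. Most of our work goes into proving that it is sufficient for string algebras.

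\section*{Main results and organization of the paper}

Let $\Lambda$ be a $\tau$-tilting finite algebra. Each wall $W$ of its $\g$-vector fan comes with an exchange triangle $X \to E \to Y \to X[1]$, a brick $B$, and a linear form $\ell_W(z) = z_X + z_Y - z_E$. The pair $(X,Y)$ is \emph{extremal} if $\ell_W$ defines a facet of the type cone.

\para{All realizations} (Section~\ref{sec:realizations})
Theorem~\ref{thm:realizations} states that the polytopal realizations of the fan are precisely the polytopes
\[
\Big\{ z \ge 0 \;\Big|\; \min_{W \text{ labeled by } B} \ell_W(z) = \lambda_B \text{ for every brick } B \Big\},
\]
where the $\lambda_B$ are arbitrary positive numbers. In other words, one can freely prescribe the length of the shortest edge with each label, and these lengths determine the polytope up to translation.

\para{Two criteria} (Section~\ref{sec:criteria})
We compare the pairs with a given label by a factorization order, and we consider a local condition called contractibility. Theorem~\ref{thm:criteria} states that
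\[
\text{minimal} \implies \text{extremal} \implies \text{contractible}.
\]

\para{String algebras} (Section~\ref{sec:string})
Our main result, Theorem~\ref{thm:string}, states that these three conditions are equivalent for string algebras, and translates them in terms of walks. Corollary~\ref{coro:gentle} makes the answer explicit for gentle algebras and proves the conjecture of~\cite[Sect.~2.3.2]{PPPP}.

\para{Counterexamples} (Section~\ref{sec:examples})
Neither implication can be reversed in general. This last section does not depend on Section~\ref{sec:string}.

\part{Type cones of $\tau$-tilting finite algebras}

\section{Polytopal realizations of the $\g$-vector fan}
\label{sec:realizations}

\subsection{Setting}
\label{subsec:setting}

Let $\Lambda$ be a finite-dimensional algebra over a field $\field$, with $n$ simple modules. We assume that $\Lambda$ is $\tau$-tilting finite, or equivalently that its set $\bricks$ of isomorphism classes of bricks is finite~\cite{DIJ}. All modules are finite-dimensional. We write $\mathsf{T}(M)$ and $\mathsf{F}(M)$ for the smallest torsion class and the smallest torsion-free class containing $M$.

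We evaluate $\theta \in K_0(\proj\Lambda) \otimes \R \cong \R^n$ on modules by $[P](M) = \dim \Hom(P,M)$. Let $\T_\theta$ (resp.~$\oT_\theta$) consist of the modules all of whose non-zero quotients have $\theta > 0$ (resp.~$\theta \ge 0$). Let $\F_\theta$ (resp.~$\oF_\theta$) consist of the modules all of whose non-zero submodules have $\theta < 0$ (resp.~$\theta \le 0$). Then $(\T_\theta, \oF_\theta)$ and $(\oT_\theta, \F_\theta)$ are torsion pairs~\cite{BKT}, and $\oT_\theta \cap \oF_\theta$ is the abelian category of $\theta$-semistable modules.

For a two-term presilting complex $U$, let $\g(U)$ be its class in $K_0(\proj\Lambda)$, and set $HU = H^0(U)$ and $\tau U = H^{-1}(\nu U)$, where $\nu$ is the Nakayama functor. Thus $\tau U$ is the Auslander--Reiten translate of $HU$ when $U$ is a minimal presentation, and $\tau(P[1]) = \nu P$. We have
\begin{equation}
\label{eq:euler}
\g(U)(M) = \dim \Hom(HU, M) - \dim \Hom(M, \tau U).
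\end{equation}
We use the following standard results.

\begin{enumerate}[({A}1)]
\item \cite{AIR, DIJ} The cones spanned by the $\g$-vectors of the summands of two-term presilting complexes form a complete unimodular fan $\Sigma(\Lambda)$, with $N = n + |\bricks|$ rays. Its cones of dimension $n$ and $n-1$ are called \emph{chambers} and \emph{walls}.
\item \cite{Yur, BST, Asai} For $\theta$ in the relative interior of the cone of $U$, we have
\[
\T_\theta = \Fac HU, \qquad \oF_\theta = (HU)^\perp, \qquad \oT_\theta = {}^\perp(\tau U), \qquad \F_\theta = \Sub \tau U.
\]
In particular, $\Ext^1(HU, \oT_\theta) = 0 = \Ext^1(\oF_\theta, \tau U)$ by Auslander--Reiten duality.
\item \cite{AIR, DIJ} This gives a bijection between chambers and torsion classes, in which walls correspond to cover relations. Among the torsion classes of the chambers containing $\g(U)$, there is a smallest one, which is $\Fac HU$.
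\item \cite{AIR, Jasso, BST, Asai, DIRRT} Let $W$ be the wall given by $U$, and write $\T, \oT, \F, \oF$ for its four classes. The two adjacent chambers are given by $U \oplus X$ and $U \oplus Y$, with torsion classes $\oT$ and $\T$ respectively, and there is a non-split triangle $X \to E \to Y \to X[1]$ with $E \in \operatorname{add} U$. The category $\oT \cap \oF$ has a unique simple object $B$, called the \emph{label} of $W$, and $\g(X)(B) = -\g(Y)(B) = \dim \End(B)$. Every brick labels a wall.
\end{enumerate}

We call $(X,Y)$ the \emph{exchangeable pair} of $W$. We keep the notation of~(A4) throughout, and add primes for a second wall $W'$.

It follows from the definitions that a non-zero map from a module $M \in \oT$ to $B$ is surjective with kernel in $\oT$, and that $\T = \oT \cap {}^\perp B$. The dual statements hold for $\oF$. By~\eqref{eq:euler}, there are a surjection $p \colon HX \to B$ and an injection $\iota \colon B \to \tau Y$, which generate the corresponding $\Hom$-spaces over $\End(B)$. We set $K = \ker p \in \oT$.

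\subsection{Type cone}

We identify a vector $h \in \R^N$ with the function which is linear on each cone of $\Sigma(\Lambda)$ and has the given values on the $\g$-vectors of the rays, and we write $h_U$ for its value at $\g(U)$. The linear functions form a subspace $L \subseteq \R^N$ of dimension $n$. For a wall $W$, the form
\[
\ell_W(h) = h_X + h_Y - h_E
\]
vanishes on $L$. By~\cite[Lem.~2.1]{CFZ}, the polyhedron
\[
P_h = \{ v \in (\R^n)^* \mid v(\g(U)) \le h_U \text{ for all } U \}
\]
has normal fan $\Sigma(\Lambda)$ if and only if $h$ lies in the \emph{type cone}
\[
\TC(\Lambda) = \{ h \in \R^N \mid \ell_W(h) > 0 \text{ for all walls } W \}.
\]
Since $\g(E) = \g(X) + \g(Y)$, the form $\ell_W$ only depends on $(X,Y)$. As in~\cite{PPPP}, this pair is \emph{extremal} if $\ell_W$ defines a facet of the closure of $\TC(\Lambda)$. We then also call $W$ extremal.

\subsection{Newton polytopes of bricks}

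For a module $M$, let $h_M(\theta)$ be the maximum of $\theta$ on the submodules of $M$. This is the support function of the Newton polytope of $M$. Given a wall $W$, let $tM \subseteq \bar tM$ be the torsion submodules of $M$ for $\T$ and $\oT$. The quotient $\bar tM / tM$ is semistable, so it is filtered by copies of $B$. Let $m_W(M)$ be their number. The next lemma is a form of the description of the faces of Newton polytopes in~\cite{BKT, Fei}.

\begin{lemma}
\label{lem:newton}
The function $h_M$ belongs to $\R^N$, and $\ell_W(h_M) = m_W(M) \dim \End(B)$.
\end{lemma}

\begin{proof}
Let $M_0$ be the $\T_\theta$-torsion submodule of $M$, and let $M_1$ be any submodule. Then
\[
\theta(M_1) \le \theta(M_1 \cap M_0) \le \theta(M_0),
\]
because $M_1/(M_1 \cap M_0)$ embeds in $M/M_0$ and $M_0/(M_1 \cap M_0)$ is a quotient of $M_0$. So $h_M(\theta) = \theta(M_0)$, which is linear on each chamber by~(A2). Finally,
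\[
\ell_W(h_M) = \g(X)(\bar tM) + \g(Y)(tM) - \g(E)(tM) = \g(X)(\bar tM/tM). \qedhere
\]
\end{proof}

We have $m_W(B) = 1$, and $m_W(M) = 0$ unless $B$ is a subquotient of $M$. Therefore
\begin{equation}
\label{eq:triangular}
\ell_W\Big( \sum_{M \in \bricks} c_M h_M \Big) = \dim \End(B) \Big( c_B + \sum_{\dim M > \dim B} m_W(M) \, c_M \Big).
\end{equation}
As every brick labels a wall, the functions $h_B$ for $B \in \bricks$ are linearly independent modulo $L$. By~(A1), they form a basis of $\R^N/L$. Formula~\eqref{eq:triangular} also shows that $\ell_W$ determines $B$, so we can speak of the label of an exchangeable pair. The positive coefficients of $\ell_W$ are those of $X$ and $Y$, and these two are distinguished by their signs on $B$. Hence distinct pairs give forms which are not positive multiples of each other.

\subsection{All polytopal realizations}

Define $\Phi \colon \R^N \to \R^\bricks$ by letting $\Phi(h)_B$ be the minimum of $\ell_W(h)$ over the walls $W$ labeled by $B$.

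\begin{theorem}
\label{thm:realizations}
For any $\tau$-tilting finite algebra $\Lambda$, the map $\Phi$ induces a piecewise linear bijection $\R^N/L \to \R^\bricks$ which sends $\TC(\Lambda)/L$ onto $\R_{>0}^\bricks$. For any $\lambda \in \R_{>0}^\bricks$, the set
\[
R_\lambda = \{ z \in \R^N \mid z \ge 0 \text{ and } \Phi(z) = \lambda \}
\]
is the section of the orthant by a translate of $L$, and is a polytope realizing $\Sigma(\Lambda)$. Up to translation, every realization arises from exactly one $\lambda$.
\end{theorem}

\begin{proof}
By~\eqref{eq:triangular}, the equation $\Phi\big(\sum c_M h_M\big)_B = \lambda_B$ reads
\[
c_B = \frac{\lambda_B}{\dim \End(B)} - \min_{W \text{ labeled by } B} \; \sum_{\dim M > \dim B} m_W(M) \, c_M.
\]
For any $\lambda \in \R^\bricks$, this system has a unique solution, found by descending induction on $\dim B$. So $\Phi^{-1}(\lambda)$ is a single coset $h + L$. By definition, it lies in $\TC(\Lambda)$ if and only if $\lambda$ is positive. As in~\cite[Sect.~1.4]{PPPP}, the affine map $v \mapsto h - v$ identifies $P_h$ with $R_\lambda$. Changing $h$ in its coset translates $P_h$.
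\end{proof}

In particular, the open cone $\TC(\Lambda)$ is not empty, so every $\ell_W$ is a positive combination of the forms of extremal walls.

\begin{lemma}
\label{lem:decomposition}
Assume that $\ell_W = \sum_j c_j \ell_{W_j}$ with all $c_j > 0$. Then $m_{W_j}(M) = 0$ whenever $m_W(M) = 0$. Moreover, the coefficients of the walls $W_j$ with the same label as $W$ add up to $1$.
\end{lemma}

\begin{proof}
The first claim follows by evaluating at $h_M$. Applied to the label $B_j$ of $W_j$, it shows that $B$ is a subquotient of $B_j$. Thus $m_{W_j}(B) = 0$ unless $B_j = B$, and the second claim follows by evaluating at $h_B$.
\end{proof}

\begin{corollary}
\label{coro:atLeastOne}
Every brick labels an extremal exchangeable pair, and the minima defining $R_\lambda$ can be restricted to the extremal pairs.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:decomposition}, such pairs exist and the restricted minima agree with $\Phi$ on $\TC(\Lambda)$. Any vector whose restricted minima are positive lies in $\TC(\Lambda)$.
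\end{proof}

If the type cone is simplicial, it has $|\bricks|$ facets. Each restricted minimum then has a single term, and we get back the polytopes of~\cite{PPPP}.

\begin{example}
For the oriented $2$-cycle with radical square zero, the rays are $(1,0)$, $(0,1)$, $(-1,1)$, $(-1,0)$, $(0,-1)$, $(1,-1)$. Numbering them cyclically, we have $\ell_i = z_{i-1} + z_{i+1} - z_i$. The four free parameters of the hexagon are $\min(\ell_1, \ell_4)$, $\min(\ell_2, \ell_5)$, $\ell_3$ and $\ell_6$.
\end{example}

\section{Two criteria for extremal exchangeable pairs}
\label{sec:criteria}

\subsection{Statement of the theorem}

\begin{definition}
For two exchangeable pairs with the same label $B$, write $(X',Y') \preceq (X,Y)$ if $p \colon HX \to B$ factors through $p' \colon HX' \to B$, and $\iota \colon B \to \tau Y$ factors through $\iota' \colon B \to \tau Y'$. The pair $(X,Y)$ is \emph{minimal} if no other pair is below it.
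\end{definition}

For instance, a pair with $HX = B = \tau Y$ is below all pairs labeled by $B$. This is the situation of the mesh relations.

\begin{definition}
Following~\cite{Cas}, an exchangeable pair $(X,Y)$ is \emph{contractible} if every chamber containing $\g(E)$ has a wall whose exchangeable pair is $(X,Y)$.
\end{definition}

\begin{theorem}
\label{thm:criteria}
Over any $\tau$-tilting finite algebra, minimal pairs are extremal and extremal pairs are contractible. Moreover, a contractible pair satisfies
\begin{equation}
\label{eq:star}
\tag{$*$}
\ker p \in \mathsf{T}(B \oplus HY) \qquad\text{and}\qquad \operatorname{coker} \iota \in \mathsf{F}(B \oplus \tau X).
\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:criteria}}

\begin{lemma}
\label{lem:order}
Let $W$ and $W'$ be walls labeled by $B$. Then $p$ factors through $p'$ if and only if $\Ext^1(B, \oT' \cap \F) = 0$. Dually, $\iota$ factors through $\iota'$ if and only if $\Ext^1(\T \cap \oF', B) = 0$.
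\end{lemma}

\begin{proof}
Assume that $p$ factors through $p'$, and let $0 \to M_0 \to M \to B \to 0$ be exact with $M_0 \in \oT' \cap \F$. By~(A2), the map $p'$ lifts to $M$, hence so does $p$. The lift vanishes on $K$ since $\Hom(\oT, \F) = 0$, so the sequence splits.

Conversely, let $R$ be the $\oT$-torsion submodule of $K' = \ker p'$. Then $K'/R \in \oT' \cap \F$, so $HX'/R \to B$ splits and $p$ lifts to $HX'/R$. It lifts further to $HX'$ because $\Ext^1(HX, R) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
\emph{Minimal pairs are extremal.}
By Lemma~\ref{lem:decomposition}, there is an extremal wall $W'$ labeled by $B$ such that $m_{W'}$ vanishes wherever $m_W$ does. Suppose that $0 \to M_0 \to M \to B \to 0$ is a non-split sequence with $M_0 \in \oT' \cap \F$. Then $M$ lies in $\oT'$ but not in $\T'$, so $m_{W'}(M) > 0$. On the other hand, $M \in \oF$ and $\Hom(B,M) = 0$, so $M \in \F$ and $m_W(M) = 0$. This is a contradiction. By Lemma~\ref{lem:order} and the dual argument, we get $(X',Y') \preceq (X,Y)$. If $(X,Y)$ is minimal, the two pairs coincide.

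\smallskip
\emph{Extremal pairs are contractible.}
This is a case of~\cite[Thm.~2.4]{Reid}, and we include a short argument. Take $h$ in the relative interior of the facet defined by $\ell_W$. It is a convex function, and $\ell_{W'}(h) = 0$ only if $W'$ has exchangeable pair $(X,Y)$. Let $C$ be a chamber containing $\g(E)$, and let $v$ be the linear function equal to $h$ on $C$. We have $v \le h$ and $v_X + v_Y = h_E = h_X + h_Y$. So the convex cone $\{h = v\}$ contains $C$, $\g(X)$ and $\g(Y)$. It is strictly larger than $C$, as $X \oplus Y$ is not presilting. It therefore extends across some wall $W'$ of $C$, and $\ell_{W'}(h) = 0$.

\smallskip
\emph{Contractible pairs satisfy~\eqref{eq:star}.}
By~(A3), the chamber with torsion class $\Fac HE$ contains $\g(E)$, so it has a wall $W$ with exchangeable pair $(X,Y)$. Both chambers adjacent to $W$ contain $\g(E)$. Hence $\T = \Fac HE$ and $\oT = \mathsf{T}(B \oplus HE)$. Since $K \in \oT$, it suffices to show that $\oT = \mathsf{T}(B \oplus HY)$.

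Otherwise, $\oT$ covers a torsion class containing $B \oplus HY$. Let $W'$ be the corresponding wall. Its label satisfies $B' \in \oT$ and $\Hom(B \oplus HY, B') = 0$. Since $W'$ is a wall of the chamber of $U \oplus X$ distinct from $W$, it contains $\g(X)$, so $\g(X)(B') = 0$. By~\eqref{eq:euler},
\[
\dim \Hom(HE, B') = \g(E)(B') = \g(Y)(B') \le 0.
\]
Thus $\Hom(B \oplus HE, B') = 0$, which contradicts $B' \in \oT$. The second half of~\eqref{eq:star} is dual.
\end{proof}

\part{Minimal relations between $\g$-vectors}

\section{Relations for $\g$-vectors in string algebras via walks}
\label{sec:string}

\subsection{Setting}

From now on, $\field$ is algebraically closed and paths are composed from left to right. In this section, $\Lambda = \field Q/I$ is a $\tau$-tilting finite \emph{string algebra}~\cite{BR}. Thus $I$ is an admissible ideal generated by paths, each vertex has at most two incoming and two outgoing arrows, and each arrow can be extended in at most one way at each end to a path of length two outside $I$. We adapt to $\Lambda$ the blossoms and walks used for gentle algebras in~\cite{PPP}.

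\para{Words}
Add arrows to or from new leaves, called \emph{blossoms}, until each vertex of $Q$ has two incoming and two outgoing arrows. Split the four arrow ends at each vertex into two \emph{sides} $+$ and $-$, each with one incoming and one outgoing end, so that the composition of two arrows of $Q$ meeting on the same side lies in $I$. The arrow end at a blossom is put on side $+$.

Let $G$ be the directed graph whose \emph{nodes} are the pairs $(v,\pm)$, and in which an arrow $\gamma$ from side $s$ of $v$ to side $s'$ of $v'$ gives two edges, called \emph{letters}:
\[
\gamma \colon (v,s) \to (v',-s') \qquad\text{and}\qquad \gamma^{-1} \colon (v',s') \to (v,-s).
\]
We write $\dn$ for any letter of the first kind and $\up$ for any letter of the second kind. Away from the blossoms, exactly one letter of each kind starts at each node, and exactly one of each kind ends there. A \emph{word} is a path in $G$, possibly trivial or infinite. Inverting a word replaces each node $z = (v,s)$ by $\bar z = (v,-s)$. Looking at its middle, we see that no finite word equals its inverse.

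A \emph{run} of a word is a maximal block of letters of the same kind. It is \emph{bounded} if it is preceded and followed by other letters. A \emph{string} is a finite word which avoids the blossoms and whose runs are non-zero in $\Lambda$, up to inversion. We identify a string with its string module. An occurrence of a substring gives a \emph{quotient} if it is neither preceded by $\dn$ nor followed by $\up$, and a \emph{submodule} in the dual situation. The ways of matching a quotient substring of $c$ with a submodule substring of $c'$, up to inversion, give a basis of $\Hom(c,c')$~\cite{CB}. An occurrence of a string in a word is a \emph{top string} if it is preceded by $\up$ and followed by $\dn$, and a \emph{bottom string} if it is preceded by $\dn$ and followed by $\up$.

\para{Walks}
We associate a word $\omega_U$ with each indecomposable two-term presilting complex $U$. For $U = P_v[1]$, it is the maximal word $\cdots \dn\dn\up\up \cdots$ turning at $v$. Otherwise $HU$ is a string $c$, since band modules are not $\tau$-rigid. If $c\dn$ is a string, we extend $c$ to the right by $\dn\up\up\cdots$, and otherwise by $\dn\dn\dn\cdots$, in both cases up to a blossom or forever. We do the same at the other end. By construction and by the description of $\tau$ in~\cite{BR}:
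\begin{itemize}
\item $\omega_U$ has finitely many runs, and its bounded runs are non-zero in $\Lambda$;
\item $HU$ is the longest top string of $\omega_U$, and the top strings are its quotient substrings;
\item $\tau U$ is the longest bottom string of $\omega_U$, and the bottom strings are its submodule substrings.
\end{itemize}
Here $HU$ or $\tau U$ is zero if there is no such string. These properties are self-dual. Each statement below thus has a dual, which exchanges $\dn$ with $\up$, $X$ with $Y$, and torsion with torsion-free classes.

\para{Tails}
Fix a brick $B$. It is a string $\sigma$, since a band module which is a brick belongs to an infinite family of bricks. Set $\sigma_1 = \sigma^{-1}$ and $\sigma_2 = \sigma$, and write $i^* = 3-i$. Let $z_i$ be the last node of $\sigma_i$, so that $\sigma_i$ starts at $\bar z_{i^*}$. Let $\alpha_i$ and $\beta_i$ be the letters $\dn$ and $\up$ starting at $z_i$.

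Let $(X,Y)$ be an exchangeable pair labeled by $B$. The maps $p$ and $\iota$ span their $\Hom$-spaces, so they determine a top occurrence of $\sigma$ in $\omega_X$ and a bottom occurrence of $\sigma$ in $\omega_Y$. We call these occurrences \emph{marked}, and write
\[
\omega_X = x_1^{-1} \alpha_1^{-1} \, \sigma \, \alpha_2 x_2
\qquad\text{and}\qquad
\omega_Y = y_1^{-1} \beta_1^{-1} \, \sigma \, \beta_2 y_2.
\]
The words $x_1, x_2, y_1, y_2$ are the \emph{tails} of the pair.

\subsection{Statement of the theorem}

\begin{definition}
A pair $(X',Y')$ with the same label is \emph{inside} $(X,Y)$ if, for $i \in \{1,2\}$,
\begin{itemize}
\item either $x_i = x_i'$, or $x_i$ has the letter $\dn$ at the first place where they differ, and
\item either $y_i = y_i'$, or $y_i$ has the letter $\up$ at the first place where they differ.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm:string}
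For an exchangeable pair $(X,Y)$ over a $\tau$-tilting finite string algebra, the following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item it is minimal,
\item it is extremal,
\item it is contractible,
\item it satisfies~\eqref{eq:star},
\item no other exchangeable pair with the same label is inside it.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:string}}

By Theorem~\ref{thm:criteria}, it remains to show that (d) implies (e) and that (e) implies (a). Fix a wall $W$ with exchangeable pair $(X,Y)$, and $\theta$ in its relative interior. We start with three observations.

\begin{enumerate}[(T1)]
\item The top strings of $\omega_X$ and $\omega_Y$ lie in $\oT$, and their bottom strings lie in $\oF$. A bottom string even lies in $\F$, unless it belongs to $\omega_Y$ and contains the marked $\sigma$. Indeed $\tau X \in \F$, and $\iota$ spans $\Hom(B, \tau Y)$.
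\item If $x_i = c\dn\cdots$ and $\sigma_i \alpha_i c$ is a string, then $c$ is a quotient of $K$, so $c \in \oT$. We have $K = k_1 \oplus k_2$, where $k_i$ is the longest such $c$, or zero if there is none.
\item If two distinct tails $x_i$ and $x_i'$ have longest common prefix $c$, then $\sigma_i \alpha_i c$ is a string. Indeed, each of its runs lies in $\sigma_i$ or in a bounded run of $\omega_X$ or $\omega_{X'}$.
\end{enumerate}

\begin{proof}[Proof that {\rm (e)} implies {\rm (a)}]
Let $(X',Y') \preceq (X,Y)$. Suppose that $x_i = c\up\cdots$ and $x_i' = c\dn\cdots$. Then $c \in \oT' \cap \F$, and the string $\sigma_i \alpha_i c$ is a non-split extension of $B$ by $c$. This contradicts Lemma~\ref{lem:order}. With the dual argument, we see that $(X',Y')$ is inside $(X,Y)$, hence equal to it.
\end{proof}

For the other implication, we first show that~\eqref{eq:star} forces a tail to follow another tail. A pair inside $(X,Y)$ would then produce a closed word, which $\tau$-tilting finiteness forbids.

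Let $V_j$ be the part of the string $HY$ which lies in $y_j$. It is zero or a top string of $\omega_Y$, and $HY$ is an extension of $V_1 \oplus V_2$ by a quotient of $B$. So~\eqref{eq:star} implies that
\begin{equation}
\label{eq:generation}
K \in \mathsf{T}(B \oplus V_1 \oplus V_2) \subseteq \oT.
\end{equation}

\begin{lemma}
\label{lem:follow}
Assume~\eqref{eq:star}, and let $x = x_i$ contain a letter $\dn$ followed later by a letter $\up$. Then one of the following holds for some $j$.
\begin{enumerate}[\rm (i)]
\item The word $\beta_j y_j$ ends with $\up x$.
\item We have $x = w \beta_j^{-1} t$ and $y_j = w^{-1} \dn \cdots$ for a string $w$, where either $t = \sigma_{j^*} \alpha_{j^*} x_{j^*}$ or $t$ has only letters $\dn$.
\item We have $x = \rho \, \alpha_j x_j$, where $\rho$ is a suffix and a quotient substring of $\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assumption on $x$ gives $k_i \ne 0$. Any non-zero module in $\mathsf{T}(B \oplus V_1 \oplus V_2)$ receives a non-zero map from $B$, $V_1$ or $V_2$. By~\eqref{eq:generation} and the description of morphisms, $k_i$ therefore has a filtration by submodules spanned by positions of the string, in which each factor is a substring of $k_i$ and a quotient substring of $\sigma$, $V_1$ or $V_2$, up to inversion. Consider the first term which contains the first position of $k_i$. Its connected component at this position is a prefix of $k_i$ lying in $\oT$. If this prefix were proper, it would be a bottom string of $\omega_X$, contradicting~(T1). So the last factor $\kappa$ of the filtration is a prefix of $k_i$, and either $k_i = \kappa$ or $k_i = \kappa \dn k$ with $k \in \oT$.

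The string $\kappa$ occurs in $y_j$, in $y_j^{-1}$, or in $\sigma_j$, for some $j$. Accordingly, let $u$ be the suffix starting with this occurrence of the word
\[
y_j, \qquad\qquad y_j^{-1} \beta_j^{-1} \sigma_{j^*} \alpha_{j^*} x_{j^*}, \qquad\qquad\text{or}\qquad\qquad \sigma_j \alpha_j x_j.
\]
Both $x$ and $u$ start with $\kappa\dn$. The bounded runs of $u$ are non-zero in $\Lambda$, with one possible exception: a run of letters $\dn$ containing both displayed letters $\beta_j^{-1}$ and $\alpha_{j^*}$. If $x = u$, we obtain (i), (ii) or (iii). Note that the word $w$ in~(ii) is always a string, as its runs lie in bounded runs of $\omega_X$ or $\omega_Y$. If $x \ne u$, let $d = \kappa \dn e$ be their longest common prefix.

Suppose that $x = d\up\cdots$ and $u = d\dn\cdots$. The runs of $d$ lie in bounded runs of $\omega_X$, except maybe a last run of letters $\up$, which is bounded in $u$. So $d$ is a bottom string of $\omega_X$, and $d \in \F$. Now cut $d$ at the displayed letters $\beta^{-1}$ and $\alpha$ of $u$ that it contains. Each part is a top string of $\omega_Y$, a quotient of $B$, or a prefix of a tail as in~(T2). So $d \in \oT$, a contradiction.

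We thus have $x = d\dn\cdots$ and $u = d\up\cdots$. Suppose that $\sigma_i \alpha_i d$ is a string. Then $d$ is a prefix of $k_i$ and $e$ is a quotient of $k$, so $\theta(e) \ge 0$. But $e$ is a bottom string of $u$. If it does not contain the displayed $\sigma$, then $e \in \F$ by~(T1). If it does, then $e = e_1 \alpha_{j^*} e_2$, where $e_1$ is a bottom string of $\omega_Y$ and $e_2$ is a bottom string of $\omega_X$. In both cases $\theta(e) < 0$, a contradiction.

Hence $\sigma_i \alpha_i d$ is not a string. Its last run is then zero, and lies in an unbounded run of letters $\dn$ of $\omega_X$. As $x$ contains a letter $\up$, the last run of $d$ is bounded in $u$. So it is the exceptional run, and (ii) holds with $t$ made of letters $\dn$.
\end{proof}

We say that a non-trivial string of letters $\dn$ \emph{straddles} a torsion pair if its proper prefixes are torsion and its proper suffixes are torsion-free, the trivial ones included. Let $G^+$ (resp.~$G^-$) be the subgraph of $G$ formed by the letters of the strings which straddle $(\oT, \F)$ (resp.~$(\T, \oF)$), together with their inverses.

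\begin{lemma}
\label{lem:acyclic}
The graphs $G^+$ and $G^-$ have no oriented cycle. The graph $G^+$ contains
\begin{enumerate}[\rm (1)]
\item the letters of $\sigma$,
\item each letter of $\alpha_i x_i$ followed later by a letter of the other kind,
\item each letter $\dn$ of $y_j$ followed later by a letter $\up$,
\end{enumerate}
and the dual statements hold for $G^-$.
\end{lemma}

\begin{proof}
We claim that any non-trivial finite word of letters $\dn$ in $G^+$ is contained in a straddling string. By induction, consider such a word $q\gamma$, where $q$ lies in a straddling string $r$ and the letter $\gamma$ lies in a straddling string $r'$. Recall that a word of letters $\dn$ extends by such letters in only one way. If neither $r$ nor $r'$ contains $q\gamma$, then $r$ ends with $q$, and $r'$ starts strictly after the start of $q$. The part of $r'$ before $\gamma$ is then a proper prefix of $r'$ and a proper suffix of $r$. It lies in $\oT \cap \F$, which is absurd.

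Consider the quotient of $\Lambda$ by the arrows which do not appear in $G^+$. By the claim, its relations are generated by the compositions of two arrows meeting on the same side. So it is gentle, and all finite words in $G^+$ are strings for it. It is $\tau$-tilting finite as a quotient of $\Lambda$. By a theorem of P.-G.~Plamondon~\cite[Thm.~1.1]{Pla}, a $\tau$-tilting finite gentle algebra is representation-finite. Hence $G^+$ has no oriented cycle, and the same proof applies to $G^-$.

The runs of $\sigma$, read downwards, straddle $(\oT,\F)$ because the proper submodules of $B$ lie in $\F$ and its quotients lie in $\oT$. By~(T1), so do the bounded runs of $\omega_X$, and the bounded runs of $\omega_Y$ contained in a tail. This gives (1), (2) and (3).
\end{proof}

\begin{proof}[Proof that {\rm (d)} implies {\rm (e)}]
Assume~\eqref{eq:star}, and let $(X',Y')$ be another pair inside $(X,Y)$. If a tail $t$ differs from the corresponding tail $t'$, let $\pi_t$ be their longest common prefix, and call its last position the \emph{break} of $t$. Right after its break, $x_i$ has the letter $\dn$ and $y_j$ has the letter $\up$. By (T1)--(T3), the string $\pi_{x_i}$ is a quotient of $K$ and lies in $\F'$. In particular,
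\begin{equation}
\label{eq:break}
\pi_{x_i} \notin \oT'.
\end{equation}
A tail is \emph{active} if it has a break, and has letters of both kinds after it. We define three kinds of \emph{links} from an active tail $x = x_i$ to an active tail:
\begin{itemize}
\item a \emph{merge} to $y_j$: the word $x$ is a suffix of $y_j$, and $y_j$ breaks strictly before $x$ does;
\item a \emph{shortcut} to $x_j$: the word $\alpha_j x_j$ is a suffix of $x$, and $x_j$ breaks no later than $x$ does;
\item a \emph{return} to $y_j$ with word $w$: we have $x = w \beta_j^{-1} \cdots$ and $y_j = w^{-1} \dn \cdots$, and the break of $y_j$ lies on $w^{-1}$.
\end{itemize}
In the first two cases, the positions are compared in the longer word. The links from an active tail $y_j$ are defined dually.

\para{Step 1: there is an active tail}
By duality, assume that some $x_i$ has a break. By~\eqref{eq:generation} and~\eqref{eq:break}, some $V_j$ is not in $\oT'$, so it is not a top string of $\omega_{Y'}$. Thus $y_j$ breaks no later than the end of $V_j$. It has the letter $\up$ after its break and the letter $\dn$ after $V_j$, so it is active.

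\para{Step 2: every active tail has a link}
By duality, consider an active tail $x = x_i$, and apply Lemma~\ref{lem:follow}. In case~(i), $\pi_x$ is a top string of $\omega_Y$. By~\eqref{eq:break}, $y_j$ breaks no later than the end of this occurrence. It breaks strictly earlier, as the next letter is $\dn$. So $y_j$ is active and we have a merge. In case~(ii), if $y_j$ breaks on $w^{-1}$, then it is active and we have a return.

We are left with case~(iii), and with case~(ii) when $y_j$ does not break on $w^{-1}$. In the latter case, $w^{-1}$ is a top string of $\omega_{Y'}$, so $w \in \oT'$. By~\eqref{eq:break}, $\pi_x$ is then not a prefix of $w$. Since $x$ is active, $t$ contains a letter $\up$. In both cases, we can thus write $x = m \, \alpha_l x_l$, where $m$ is $\rho$ or $w \beta_j^{-1} \sigma_{l}$. A prefix of $m$ which is a string and is followed by $\dn$ in $x$ is filtered by quotients of $w$ and $B$, so it lies in $\oT'$. Hence $\pi_x = m \, \alpha_l c$ for a prefix $c$ of $x_l$. Moreover $m \in \oT'$, so $c \notin \oT'$. The word $\sigma_l \alpha_l c$ is a string, since its runs lie in $\sigma_l$ or in $\pi_x$. By~(T2) for $(X',Y')$, the tail $x_l$ breaks on $c$. So it is active and we have a shortcut.

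\para{Step 3: there is a return}
Consider the number of letters between the break of an active tail and the start of its last run. It increases strictly along a merge, and weakly along a shortcut. A cycle of shortcuts would make an active tail a proper suffix of itself, which is impossible as it has finitely many runs and at least two. So any cycle of links contains a return. Such a cycle exists by Steps~1 and~2.

\para{Step 4: a return is never followed by a merge}
Suppose that $x_i$ has a return to $y_j$ with word $w$, and that $y_j$ has a merge to $x_l$. Then $x_l$ contains $w^{-1}\dn$. Let $c$ be the prefix of $\alpha_l x_l$ which ends with this occurrence of $w^{-1}$. The word $c \, \alpha_i^{-1}$ goes from $z_l$ to $\bar z_i$.

We check with Lemma~\ref{lem:acyclic}\,(2) that it lies in $G^+$. This is clear for $\alpha_i$, as $x_i$ is active, and for all letters of $c$ up to its last letter $\up$. This last letter $\up$ lies in $w^{-1}$, because $y_j$ breaks on $w^{-1}$. The remaining letters of $c$ are therefore inverses of letters $\up$ of $w$, which are followed in $x_i$ by the letter $\beta_j^{-1}$ of kind $\dn$.

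If $l = i^*$, then $c \, \alpha_i^{-1} \sigma_{i^*}$ is a cycle in $G^+$. So $l = i$. If the occurrence of $w^{-1}$ shared a position with the prefix $w$ of $x_i$, their overlap would be equal to its own inverse. Hence $c$ starts with $\alpha_i w \beta_j^{-1}$, which goes from $z_i$ to $\bar z_j$. If $j = i$, then $c \, \alpha_i^{-1}$ visits $\bar z_i$ twice. If $j = i^*$, then $\alpha_i w \beta_j^{-1} \sigma_i$ is a cycle. Both cases contradict Lemma~\ref{lem:acyclic}.

\para{Step 5: there is a cycle of returns}
Suppose that $x_i$ has a return, and choose one, to $y_j$ say, whose word $w$ is shortest. If $y_j$ had a shortcut to $y_l$, then $w^{-1}$ would end with $\beta_l \tilde w^{-1}$, for a prefix $\tilde w^{-1}$ of $y_l$ which contains its break and is followed by $\dn$. This would give a return from $x_i$ to $y_l$ with the shorter word $\tilde w$. By Steps~2 and~4, the tail $y_j$ therefore has a return. Using this argument and its dual repeatedly, we get a cycle of returns. They alternate between $\{x_1,x_2\}$ and $\{y_1,y_2\}$, so there is such a cycle through two or four distinct tails.

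\para{Step 6: there is no cycle of returns}
Let $w_1, w_2, \dots$ be the words of the cycle. The word $w$ of a return from $y_j$ to $x_i$ satisfies $y_j = w \alpha_i^{-1} \cdots$ and $x_i = w^{-1} \up \cdots$, so it lies in $G^+$ by Lemma~\ref{lem:acyclic}\,(2) and~(3). Dually, the words of the other returns lie in $G^-$. For each $k$, taken cyclically, $w_k^{-1}$ and $w_{k+1}$ are prefixes of the same tail, followed by letters of different kinds. So one of them is a proper prefix of the other. In particular, a longest word of the cycle contains the inverses of its neighbors. It follows that all the words lie in one of the two graphs $G^\pm$.

If the cycle has length two, then $w_1$ and $w_2^{-1}$ start at the same node. The two distinct prefixes $w_1^{-1}$ and $w_2$ thus end at the same node, and the longer one contains an oriented cycle.

If the cycle has length four, let $w_1$ and $w_3$ be the words of the returns from $x_1$ and $x_2$, and let $b_i$ be the first node of $x_i$. The prefixes $w_1^{-1}$ and $w_2$ end at $\bar b_1$ and $\bar b_2$, and are followed by $\dn$ and $\up$ respectively. According to which one is longer,
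\begin{itemize}
\item the prefix $w_2^{-1}$ of $x_2$ enters $b_1$ by $\up$, or the prefix $w_1$ of $x_1$ enters $b_2$ by $\dn$.
\end{itemize}
Comparing $w_3^{-1}$ and $w_4$ in the same way,
\begin{itemize}
\item the prefix $w_4^{-1}$ of $x_1$ enters $b_2$ by $\up$, or the prefix $w_3$ of $x_2$ enters $b_1$ by $\dn$.
\end{itemize}
So either our words contain paths from $b_1$ to $b_2$ and from $b_2$ to $b_1$, or one of them visits a node twice. In all cases, this contradicts Lemma~\ref{lem:acyclic}.
\end{proof}

\begin{remark}
The fan $\Sigma(\Lambda)$ only depends on the bricks and their submodules. Theorem~\ref{thm:string} thus also gives the facets for any $\tau$-tilting finite special biserial algebra whose non-uniserial indecomposable projective-injective modules are not bricks, such as a Brauer graph algebra. Indeed, the quotient by their socles is a string algebra with the same bricks.
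\end{remark}

\subsection{Application to gentle algebras}

Assume that $\Lambda$ is gentle, and choose the sides so that all relations are compositions on the same side. Every finite word avoiding the blossoms is then a string. The words $\omega_U$ are the walks of~\cite{PPP}, the fan $\Sigma(\Lambda)$ is the non-kissing fan, and the label $\sigma$ of a flip is its distinguished string. The word $\alpha_i x_i$ is a \emph{cohook} if $x_i$ has no letter $\dn$, and $\beta_j y_j$ is a \emph{hook} if $y_j$ has no letter $\up$.

\begin{corollary}
\label{coro:gentle}
Let $\Lambda$ be any $\tau$-tilting finite gentle algebra.
\begin{enumerate}[\rm (1)]
\item An exchangeable pair is extremal if and only if the following condition and its dual hold. For each $i$ such that $\alpha_i x_i$ is not a cohook, there is $j$ such that
\begin{itemize}
\item $\beta_j y_j$ ends with $\up x_i$, or
\item $x_i = w \beta_j^{-1} \sigma_{j^*} \alpha_{j^*} x_{j^*}$ and $y_j = w^{-1} \dn \cdots$, or
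\item $x_i = \rho \, \alpha_j x_j$, where $\rho$ is a suffix and a quotient substring of $\sigma_j$.
\end{itemize}
\item Every distinguishable string $\sigma$ is the distinguished string of an extremal pair.
\item If the walks obtained from such a string $\sigma$ by adding two cohooks and by adding two hooks are exchangeable, then they form the only extremal pair with distinguished string $\sigma$.
\end{enumerate}
\end{corollary}

Statements (2) and (3) are the two parts of the conjecture of~\cite[Sect.~2.3.2]{PPPP}.

\begin{proof}
(1) In the proof of Lemma~\ref{lem:follow}, the word $\sigma_i \alpha_i d$ is now always a string. So the proof applies as soon as $x_i$ has a letter $\dn$, and gives $x_i = u$. The condition is therefore necessary. Conversely, $k_i$ is the part of $x_i$ before its last letter $\dn$. In the first case, it is a quotient of $HY$. In the other two, it is filtered by quotients of $HY$ and $B$ and by the module $k_l$ of a shorter tail $x_l$. By induction on the length and by duality, \eqref{eq:star} holds.

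(2) This is Corollary~\ref{coro:atLeastOne}.

(3) The walk with two cohooks has longest top string $\sigma$, and the walk with two hooks has longest bottom string $\sigma$. Since $\Hom(HY, \tau X) = 0$ for any exchangeable pair, these walks are $\omega_X$ and $\omega_Y$ in this order. Their label is both a quotient and a submodule of the brick $\sigma$, so it is $\sigma$. This pair is inside every pair labeled by $\sigma$, and we conclude by Theorem~\ref{thm:string} and~(2).
\end{proof}

\section{Examples beyond string algebras}
\label{sec:examples}

Let $\Lambda_2$ be given by the quiver with arrows
\[
\alpha \colon 1 \to 2, \qquad \varepsilon \colon 2 \to 2, \qquad \beta \colon 2 \to 3, \qquad \gamma \colon 3 \to 1, \qquad \delta \colon 3 \to 2,
\]
and the relations $\varepsilon^2$, $\alpha\varepsilon$, $\gamma\alpha$, $\beta\delta$, $\delta\varepsilon$, $\delta\beta$. Let $\Lambda_1 = \Lambda_2/(\delta)$. The algebra $\Lambda_1$ fails to be a string algebra only because $\alpha\beta$ and $\varepsilon\beta$ are both non-zero.

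\begin{proposition}
\label{prop:examples}
Both algebras are $\tau$-tilting finite, and both have an exchangeable pair with $\g$-vectors $(1,1,-2)$ and $(-1,1,-1)$. Over $\Lambda_1$, it is contractible but not extremal. Over $\Lambda_2$, it is extremal but not minimal.
\end{proposition}

\subsection{Bricks and fans}

Let $M$ be a non-simple brick over $\Lambda_2$, viewed as a representation. No simple module occurs in both its top and its socle. Since $\gamma\alpha = 0$, one of $\alpha$ and $\gamma$ thus acts by zero. We still denote string modules by their strings.

Assume that $\delta \ne 0$. Then $S_2$ is in the socle and $S_3$ is in the top. So $M_2 = \im\alpha + \im\varepsilon + \im\delta$, which gives $\varepsilon = 0$. If $\alpha = 0$, then $M_2 = \im\delta$, and if $\gamma = 0$, then $\im\beta$ is in the socle. Either way $\beta = 0$, and $M$ is one of $\delta$, $\alpha\delta^{-1}$, $\delta^{-1}\gamma$.

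Assume that $\delta = \alpha = 0$. Then $M$ is a module over a gentle algebra. Its strings are the subpaths of $\beta\gamma$ and the words $c^{-1} \varepsilon c'$, for prefixes $c$ and $c'$ of $\beta\gamma$. The latter is a brick exactly when $c$ is shorter than $c'$.

Assume that $\delta = \gamma = 0$ and $\alpha \ne 0$. If $\varepsilon = 0$, then $M$ is $\alpha$ or $\alpha\beta$. Otherwise $S_2$ is in the top, so $\ker\beta \cap \ker\varepsilon = 0$. By indecomposability, $\alpha$ is injective and $\beta$ is surjective. Choosing a complement of $\ker\varepsilon$ which contains $\ker\beta$, we see that $M$ is determined by the subspaces $\varepsilon(\ker\beta) \subseteq \im\varepsilon$ and $\im\alpha$ of $\ker\varepsilon$. They admit a common adapted basis, so $\dim\ker\varepsilon = 1$. If $\ker\beta = 0$, then $\varepsilon$ induces a non-zero nilpotent endomorphism of $M$. There remains one brick $D$, of dimension vector $(1,2,1)$.

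So $\Lambda_1$ has $12$ bricks and $\Lambda_2$ has $15$. Write $\bar e_i = -e_i$ for the opposites of the basis vectors, and set
\[
\begin{array}{llll}
u = (0,1,-1), & v = (0,1,-2), & x = (1,1,-2), & y = (-1,1,-1), \\
a = (1,0,-1), & b = (1,-1,0), & c = (-1,0,1), & d = (-1,1,0), \\
f = (-2,1,0), & q = (1,-1,1), & r = (0,-1,1), & s = (-1,-1,1).
\end{array}
\]
The domain of semistability of each brick is read from its submodules, and meets the sphere in a circle or an arc. The table lists the rays along each of them, so that two consecutive rays span a wall with this label. Entries in brackets only occur for $\Lambda_2$. We find $15$ and $18$ rays, in accordance with~(A1).
\[
\begin{array}{c|l@{\qquad}c|l@{\qquad}c|l}
S_1 & e_2, u, v, \bar e_3, \bar e_2, [r], e_3, e_2 & \gamma & e_2, c, [s], \bar e_2 & D & a, v \\
S_2 & e_1, a, \bar e_3, \bar e_1, c, e_3, e_1 & \varepsilon\beta & e_1, x, v, \bar e_1 & \beta^{-1}\varepsilon\beta\gamma & f, u \\
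S_3 & e_1, e_2, d, f, \bar e_1, \bar e_2, b, e_1 & \alpha\beta & b, a, x, u & [\delta] & e_1, q, r, s, \bar e_1 \\
\alpha & e_3, [q], b, \bar e_3 & \beta\gamma & c, d, u & [\alpha\delta^{-1}] & r, b \\
\beta & e_1, u, y, \bar e_1 & \varepsilon\beta\gamma & c, f, y, v & [\delta^{-1}\gamma] & r, c
\end{array}
\]

\subsection{Proof of Proposition~\ref{prop:examples}}

In both fans, the wall $W$ spanned by $u$ and $v$ has label $S_1$ and exchange relation $x + y = u + v$. Its pair is contractible, since only the two chambers adjacent to $W$ contain $u + v$.

\para{Over $\Lambda_1$, the pair is not extremal}
The walls spanned by $\{\bar e_2, e_3\}$, $\{b, \bar e_3\}$, $\{a,v\}$, $\{c, e_2\}$, $\{c,d\}$ and $\{f,u\}$ have exchange relations
\[
\begin{array}{lll}
b + c = \bar e_2 + e_3, \qquad & a + \bar e_2 = b + \bar e_3, \qquad & x + \bar e_3 = a + v, \\
e_3 + d = c + e_2, & e_2 + f = 2d, & d + y = f + u.
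\end{array}
\]
The sum of their six forms is $\ell_W$.

\para{Over $\Lambda_2$, the pair is extremal}
Consider
\[
h = (h_{\alpha\beta} + h_{\alpha\delta^{-1}} - h_\alpha) + (h_{\varepsilon\beta\gamma} + h_{\delta^{-1}\gamma} - h_\gamma) + h_{S_2} + h_{S_3}.
\]
We evaluate $\ell_{W'}(h)$ with Lemma~\ref{lem:newton}, for $\theta$ in the relative interior of a wall $W'$. The negative terms only contribute when the label is $\alpha$, $\gamma$ or a simple module. For the labels $S_2$ and $S_3$, they are compensated by the last two terms. For the label $\alpha$, we have $m_{W'}(\alpha\beta) = 1$ if $\theta_3 > 0$, and $m_{W'}(\alpha\delta^{-1}) = 1$ if $\theta_3 < 0$. For the label $\gamma$, we have $m_{W'}(\delta^{-1}\gamma) = 1$ if $\theta_2 > 0$, and $m_{W'}(\varepsilon\beta\gamma) = 1$ if $\theta_2 < 0$. For the label $S_1$, the multiplicity $m_{W'}$ is $1$ in the following cases and $0$ otherwise:
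\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\alpha\beta & \theta_2 > 0 \text{ and } \theta_2 + \theta_3 > 0 & \varepsilon\beta\gamma & \theta_3 < 0 \text{ and } 2\theta_2 + \theta_3 < 0 \\
\alpha\delta^{-1} & \theta_2 > 0 \text{ or } \theta_2 + \theta_3 > 0 & \delta^{-1}\gamma & \theta_3 < 0 \text{ or } \theta_2 + \theta_3 < 0 \\
\alpha & \theta_2 > 0 & \gamma & \theta_3 < 0
\end{array}
\]
So $\ell_W(h) = 0$, while $\ell_{W'}(h) = 1$ for the other walls labeled by $S_1$, and $\ell_{W'}(h) \ge 0$ for all walls. Write $\ell_W$ as a positive combination of forms of extremal walls. They all vanish at $h$, and one of these walls is labeled by $S_1$ by Lemma~\ref{lem:decomposition}. This wall is $W$, which is thus extremal.

\para{Over $\Lambda_2$, the pair is not minimal}
Let $W'$ be the wall spanned by $r$ and $e_3$. It has label $S_1$, and $\g(X') = q$ and $\g(Y') = c$. The complex $Y'$ is $P_1 \to P_3$ with differential $\gamma$. So $\tau Y' = S_1$, and $\iota$ factors through $\iota'$.

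Let $M \in \oT' \cap \F$. The vector $(0,-1,2)$ of $W'$ takes the value $-\dim(M_2/\im\delta)$ on the quotient of $M$ by the submodule generated by $M_3$. So $M_2 = \im\delta$, which lies in the socle. Since $S_2 \notin \F$, we get $M_2 = 0$, and thus $\Ext^1(S_1, M) = 0$. By Lemma~\ref{lem:order}, we conclude that $(X',Y') \preceq (X,Y)$. \qed

\begin{thebibliography}{AHIKM22}

\bibitem[ABHY18]{ABHY}
N.~Arkani-Hamed, Y.~Bai, S.~He, and G.~Yan.
Scattering forms and the positive geometry of kinematics, color and the worldsheet.
\emph{J. High Energy Phys.}, (5):096, 2018.

\bibitem[ACEP20]{ACEP}
F.~Ardila, F.~Castillo, C.~Eur, and A.~Postnikov.
Coxeter submodular functions and deformations of Coxeter permutahedra.
\emph{Adv. Math.}, 365:107039, 2020.

\bibitem[AHIKM22]{AHIKM}
T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, and Y.~Mizuno.
Fans and polytopes in tilting theory~I: Foundations.
arXiv:2203.15213, 2022.

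\bibitem[AIR14]{AIR}
T.~Adachi, O.~Iyama, and I.~Reiten.
$\tau$-tilting theory.
\emph{Compos. Math.}, 150(3):415--452, 2014.

\bibitem[APR20]{APR}
D.~Albertin, V.~Pilaud, and J.~Ritter.
Removahedral congruences versus permutree congruences.
arXiv:2006.00264, 2020.

\bibitem[Asa21]{Asai}
S.~Asai.
The wall-chamber structures of the real Grothendieck groups.
\emph{Adv. Math.}, 381, 2021.

\bibitem[BCD+18]{BM}
V.~Bazier-Matte, N.~Chapelier-Laget, G.~Douville, K.~Mousavand, H.~Thomas, and E.~Y\i ld\i r\i m.
ABHY associahedra and Newton polytopes of $F$-polynomials for finite type cluster algebras.
arXiv:1808.09986, 2018.

\bibitem[BKT14]{BKT}
P.~Baumann, J.~Kamnitzer, and P.~Tingley.
Affine Mirkovi\'c--Vilonen polytopes.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 120:113--205, 2014.

\bibitem[BR87]{BR}
M.~C.~R. Butler and C.~M. Ringel.
Auslander--Reiten sequences with few middle terms and applications to string algebras.
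\emph{Comm. Algebra}, 15(1-2):145--179, 1987.

\bibitem[BST19]{BST}
T.~Br\"ustle, D.~Smith, and H.~Treffinger.
Wall and chamber structure for finite-dimensional algebras.
\emph{Adv. Math.}, 354, 2019.

\bibitem[Cas03]{Cas}
C.~Casagrande.
Contractible classes in toric varieties.
\emph{Math. Z.}, 243:99--126, 2003.

\bibitem[CB89]{CB}
W.~Crawley-Boevey.
Maps between representations of zero-relation algebras.
\emph{J. Algebra}, 126:259--263, 1989.

\bibitem[CFZ02]{CFZ}
F.~Chapoton, S.~Fomin, and A.~Zelevinsky.
Polytopal realizations of generalized associahedra.
\emph{Canad. Math. Bull.}, 45(4):537--566, 2002.

\bibitem[DIJ19]{DIJ}
L.~Demonet, O.~Iyama, and G.~Jasso.
$\tau$-tilting finite algebras, bricks, and $g$-vectors.
\emph{Int. Math. Res. Not.}, (3):852--892, 2019.

\bibitem[DIRRT23]{DIRRT}
L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, and H.~Thomas.
Lattice theory of torsion classes: Beyond $\tau$-tilting theory.
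\emph{Trans. Amer. Math. Soc. Ser.~B}, 10, 2023.

\bibitem[Fei23]{Fei}
J.~Fei.
Combinatorics of $F$-polynomials.
\emph{Int. Math. Res. Not.}, 2023.

\bibitem[Jas15]{Jasso}
G.~Jasso.
Reduction of $\tau$-tilting modules and torsion pairs.
\emph{Int. Math. Res. Not.}, 2015.

\bibitem[McM73]{McM}
P.~McMullen.
Representations of polytopes and polyhedral sets.
\emph{Geom. Dedicata}, 2:83--99, 1973.

\bibitem[Pla19]{Pla}
P.-G. Plamondon.
$\tau$-tilting finite gentle algebras are representation-finite.
\emph{Pacific J. Math.}, 302, 2019.

\bibitem[PPP21]{PPP}
Y.~Palu, V.~Pilaud, and P.-G. Plamondon.
Non-kissing complexes and tau-tilting for gentle algebras.
\emph{Mem. Amer. Math. Soc.}, 274(1343), 2021.

\bibitem[PPPP19]{PPPP}
A.~Padrol, Y.~Palu, V.~Pilaud, and P.-G. Plamondon.
Associahedra for finite type cluster algebras and minimal relations between $\g$-vectors.
arXiv:1906.06861, 2019.

\bibitem[PPR20]{PPR}
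A.~Padrol, V.~Pilaud, and J.~Ritter.
Shard polytopes.
arXiv:2007.01008, 2020.

\bibitem[Rei83]{Reid}
M.~Reid.
Decomposition of toric morphisms.
In \emph{Arithmetic and geometry, Vol.~II}, volume~36 of \emph{Progr. Math.}, pages 395--418. Birkh\"auser, 1983.

\bibitem[Yur18]{Yur}
T.~Yurikusa.
Wide subcategories are semistable.
\emph{Doc. Math.}, 23:35--47, 2018.

\end{thebibliography}

\end{document}
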